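\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\m}{\boldsymbol{\mu}}
\newcommand{\ol}{\overline}
\newcommand{\ms}{\mathscr}
\newcommand{\mc}{\mathcal}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\send}{\ms E\!nd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}

\title[Neighbors, finiteness and the Tate conjecture]{Kneser neighbors, finiteness of K3 surfaces, and the Tate conjecture}
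\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lieblich, Maulik and Snowden that the Tate conjecture for K3 surfaces over finite fields is equivalent to the finiteness of the set of such surfaces over each finite field. One implication is proved without leaving the ground field. The other uses only Brauer classes of a single prime order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The smallest degree of a polarization on a K3 surface can be arbitrarily large, so it is not obvious that a finite field supports only finitely many K3 surfaces. Lieblich, Maulik and Snowden \cite{LMS} showed that this question is governed by the Tate conjecture. For a K3 surface $X$ over a finite field $k$ of characteristic $p$, the conjecture says that $\Pic(X)$ spans the Galois invariants of $\HH^2(X_{\ol k},\Q_\ell(1))$ for all $\ell\ne p$. We give a simpler proof of their result, in the following form.

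\begin{mainthm}
Let $k$ be a finite field of characteristic $p$, with quadratic extension $k'$.
\begin{enumerate}
\item If $p$ is odd, the K3 surfaces over $k$ that satisfy the Tate conjecture fall into finitely many isomorphism classes.
\item If the K3 surfaces over $k'$ fall into finitely many isomorphism classes, then $X_{k'}$ satisfies the Tate conjecture for every K3 surface $X$ over $k$.
\end{enumerate}
Hence, for $p$ odd, the Tate conjecture is true for all K3 surfaces over all finite extensions of $k$ exactly when each of these fields supports finitely many K3 surfaces.
\end{mainthm}

This contains the statement of \cite{LMS} for $p\ge5$, where the Tate conjecture in (1) is assumed over every finite extension. The last assertion follows from (1) and (2), since the conjecture descends along finite extensions by taking invariants. The conjecture itself has been proved in odd characteristic \cite{NO,Ma,Ch1,MP}, but we use no case of it.

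For (1), we bound the discriminant of $\Pic(X)$ by one determinant. This gives a nef and big class of bounded degree, and so a birational projective model of bounded degree. The model is defined over $k$ and determines $X$ over $k$. Thus there are no twisted forms to count, and the cone conjecture and the non-abelian cohomology used in \cite{LMS} are not needed.

For (2), we fix one prime $\ell$ and a Frobenius-invariant, isotropic, non-algebraic class $w\in\HH^2(X_{\ol k},\m_\ell)$. The $w$-twisted bundles of rank $\ell$ with trivial determinant and $\chi(E,E)=0$ form a K3 surface, whose cohomology is the Kneser neighbor defined by $w$. If $w$ is not orthogonal to the divisors, then $\ell$ divides the N\'eron--Severi discriminant of this surface. The finiteness hypothesis lets us choose $\ell$ so that this never happens, and linear algebra modulo $\ell$ finishes the proof.

The shortest earlier route to (2) that we know is that of Charles \cite[\S4]{Ch2}; see \cite{Be} and \cite[Ch.~17]{H1} for accounts of the subject. Charles distinguishes the moduli spaces of \cite{LMS} by their discriminants, an idea that we borrow. He retains the infinite tower of Brauer classes of order $\ell^n$, the $\ell$-adic $B$-fields and twisted Mukai lattices in characteristic $p$, and the search for a transcendental class of prescribed square. None of these appears below. Nor do we need the period--index theorem over finite fields, the lifting and counting of Fourier--Mukai partners, or the semisimplicity of Frobenius obtained from the Kuga--Satake construction \cite{D1}, all of which enter \cite{LMS}. Like the earlier proofs, we do rely on Deligne's lifting theorem, on the existence of moduli spaces of twisted sheaves, and on Yoshioka's description of these spaces over $\C$.

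The overall plan is that of \cite{LMS}, which builds on \cite{ASD}. So are the devices of making the rank equal to the order of the Brauer class and of recognizing the moduli space by lifting. Our discriminant bound is a weak form of the Artin--Tate formula \cite{T2,Mi}, which we prove directly. Birational models are used for boundedness in \cite[\S3]{Ch2}, and reflections in Galois orbits of curves are studied in \cite{BLvL}. Neighbors are due to Kneser \cite{Kne}. For their relation to isogenies of K3 surfaces see \cite{Bu,H2,V}; over algebraically closed fields of characteristic at least $5$, Bragg and Yang \cite{BY} realize much more general lattices. The use of a split prime and a maximal isotropic subspace imitates Tate's argument for abelian varieties \cite{T1}.

\medskip\noindent{\bf Notation.}
The field $k$ has $q=p^f$ elements, and $\ol X=X_{\ol k}$. As $\Br(k)=0$, the group $\Pic(X)$ consists of the Galois invariants of the lattice $\NS(\ol X)$, and so is saturated in it. By the Kummer sequence, $\NS(\ol X)\otimes\Z_\ell$ is saturated in $\HH^2(\ol X,\Z_\ell(1))$ for $\ell\neq p$.

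Let $P(t)$ be the characteristic polynomial of geometric Frobenius on $\HH^2(\ol X,\Q_\ell)$. It lies in $\Z[t]$, is independent of $\ell$, and has $22$ roots of absolute value $q$ \cite{D2}. The subspace $\Pic(X)\otimes\Q_\ell$ is non-degenerate, so it has a Frobenius-stable complement. The Tate conjecture for $X$ is therefore equivalent to
\begin{equation}\label{E:tate}
\rk\Pic(X)=\text{the multiplicity of $q$ as a root of $P$}.
\end{equation}

\section{From Tate to finiteness}

\subsection{Bounding the discriminant}

\begin{prop}\label{P:disc}
If a K3 surface $X$ over $k$ satisfies the Tate conjecture, then $|\disc\Pic(X)|\le(2q)^{22}$.
\end{prop}

The following lemma handles every prime, including $p$.

\begin{lem}\label{L:det}
Let $H$ be a unimodular $\Z_\ell$-lattice and $N\subset H$ a saturated submodule. Let $u$ be an endomorphism of $H$ with $u(N)=0$ and $u(H)\perp N$. Then $\disc N$ divides $\det(u\,|\,H/N)$ in $\Z_\ell$.
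\end{lem}

\begin{proof}
Since $H$ is unimodular and $N$ is saturated, the pairing gives a surjection $H\to N^\vee$. It kills $u(H)$. Hence the cokernel of $u$ on $H/N$ surjects onto the cokernel of $N\to N^\vee$. Now compare lengths.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:disc}]
Let $\rho$ and $\delta$ be the rank and discriminant of $\Pic(X)$. By \eqref{E:tate} we have $P(t)=(t-q)^\rho P_0(t)$, where $P_0(q)$ is a non-zero integer of absolute value at most $(2q)^{22-\rho}$. It suffices to show that $\delta$ divides $q^\rho P_0(q)$ in $\Z_\ell$ for each prime $\ell$. We apply the lemma with $N=\Pic(X)\otimes\Z_\ell$.

For $\ell\ne p$, take $H=\HH^2(\ol X,\Z_\ell(1))$ and $u=\phi-1$, where $\phi$ is geometric Frobenius. As $\phi$ is an isometry fixing $N$, the hypotheses hold. The determinant is $P_0(q)$ up to a sign and a power of $q$.

For $\ell=p$, let $W=W(k)$ and take $H=\HH^2_{\rm cris}(X/W)$, regarded as a $\Z_p$-lattice with the form $\tr_{W/\Z_p}(x\cdot y)$. It is unimodular, by Poincar\'e duality and because $W/\Z_p$ is unramified. The submodule $N$ has discriminant $f^\rho\delta$. It is saturated, because $\NS(\ol X)/p$ injects into $\HH^2_{\rm dR}(\ol X)$ \cite[Remarque~3.5]{D3}. The crystalline Frobenius $\phi_0$ is $\Z_p$-linear, multiplies the form by $p^2$, and acts on $N$ as $p$. So the hypotheses hold for $u=\phi_0-p$.

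The $W$-linear map $\phi_0^f$ has characteristic polynomial $P$ \cite{KM}. Since $H\otimes_{\Z_p}W$ is the sum of the $f$ Galois twists of $H$, which $\phi_0$ permutes cyclically, the characteristic polynomial of $\phi_0$ over $\Z_p$ is $P(t^f)$. Thus
\[
\pm\det(u\,|\,H/N)=\frac{P(t^f)}{(t-p)^\rho}\bigg|_{t=p}=(fp^{f-1})^\rho P_0(q).
\]
Cancelling $f^\rho$ gives the required divisibility.
\end{proof}

\subsection{Nef classes over the ground field}

\begin{lem}\label{L:nef}
Let $X$ be a K3 surface over $k$. If $\Pic(X)$ contains a class of square $d>0$, then it contains a nef class of square $d$.
\end{lem}

\begin{proof}
Fix an ample class $h$. Among the $L\in\Pic(X)$ with $L^2=d$ and $L\cdot h>0$, choose one with $L\cdot h$ minimal. Suppose that $L\cdot C<0$ for an integral curve $C\subset X$. By Riemann--Roch $L$ is effective, so $C^2<0$. Over $\ol k$, the curve $C$ is a sum $C_1+\dots+C_m$ of distinct conjugate integral curves, and adjunction gives
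\[
-2\le C_1^2\le C\cdot C_1=C^2/m<0.
\]
Therefore $n=2(L\cdot C)/C^2=2(L\cdot C_1)/(C\cdot C_1)$ is a positive integer. The class $L-nC$ is the reflection of $L$ in a vector of negative square. It has square $d$ and, by the Hodge index theorem, lies in the positive cone. So $0<(L-nC)\cdot h<L\cdot h$, a contradiction.
\end{proof}

\subsection{Proof of Main Theorem (1)}

We recall the results of Saint-Donat \cite{SD} (see also \cite[Ch.~2]{H1}) for a nef class $D$ with $D^2>0$ on a K3 surface over an algebraically closed field of characteristic not $2$. The system $|D|$ is base point free and defines a birational morphism onto its image, except possibly when $D^2\in\{2,8\}$ or some curve $E$ of arithmetic genus one has $D\cdot E\in\{1,2\}$. No exception can occur if $D$ is divisible by $3$.

Let $X/k$ satisfy the Tate conjecture. Lattices of given rank and non-zero discriminant form finitely many isometry classes \cite[Ch.~9, Thm.~1.1]{Ca}. By Proposition \ref{P:disc}, $\Pic(X)$ therefore belongs to a finite list depending only on $q$. In particular it contains a class of square $d>0$, with $d$ bounded in terms of $q$. By Lemma \ref{L:nef} there is a nef $L\in\Pic(X)$ with $L^2=d$.

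The system $|3L|$ maps $X$ birationally, over $k$, onto a geometrically integral surface $Z\subset\mathbf P^n_k$ of degree $9d$. As $Z$ lies in no hyperplane, $n\le 9d+1$. Such a $Z$ is determined by its Chow form, a polynomial over $k$ of bounded degree in a bounded number of variables. So only finitely many $Z$ occur. Finally, $Z$ determines $X$ up to $k$-isomorphism, because a birational map between K3 surfaces is an isomorphism by the uniqueness of minimal models. \qed

\section{From finiteness to Tate}

In this section $p$ is arbitrary, and $\ell$ is an odd prime different from $p$.

\subsection{Neighboring lattices}

For a K3 surface $X$ over $k$, put
\[
\Lambda(X)=\HH^2(\ol X,\Z_\ell(1)),\qquad N(X)=\NS(\ol X)\otimes\Z_\ell,\qquad T(X)=N(X)^\perp.
\]
We drop $X$ when it is understood. Let $w\in\Lambda/\ell=\HH^2(\ol X,\m_\ell)$ be non-zero and isotropic. Since $\Lambda$ is unimodular and $\ell$ is odd, $w$ has a lift $\omega\in\Lambda$ with $\omega^2\equiv0\pmod{\ell^2}$. The \emph{neighbor} of $\Lambda$ defined by $w$ is
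\[
\Lambda_w=\{z\in\Lambda: z\cdot\omega\equiv0\ (\mathrm{mod}\ \ell)\}+\Z_\ell\,\frac{\omega}{\ell}\ \subset\ \Lambda[1/\ell].
\]
Two choices of $\omega$ differ by $\ell z$ with $z\cdot\omega\equiv0\pmod\ell$, so $\Lambda_w$ depends only on $w$. All the geometry that we need is contained in the next statement.

\begin{prop}\label{P:neighbor}
Let $w\in\Lambda(X)/\ell$ be isotropic, fixed by Frobenius, and not in $N(X)/\ell$. Then there are a K3 surface $Y$ over $k$ and a Frobenius-equivariant isometry $\psi\colon\Lambda(X)[1/\ell]\to\Lambda(Y)[1/\ell]$ such that
\[
\psi(\Lambda(X)_w)=\Lambda(Y),\qquad \psi(N(X)[1/\ell])=N(Y)[1/\ell].
\]
\end{prop}

We prove this in \S\ref{S:realize}. Note that $\psi$ identifies $N(Y)$ with $\Lambda_w\cap N[1/\ell]$, since $N(Y)$ is saturated.

\begin{cor}\label{C:dichotomy}
Suppose that $\ell\nmid\disc\NS(\ol Y)$ for every K3 surface $Y$ over $k$. Then for every K3 surface $X$ over $k$ we have $\Lambda=N\oplus T$, and each isotropic vector of $\Lambda/\ell$ fixed by Frobenius lies in $N/\ell$ or in $T/\ell$.
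\end{cor}

\begin{proof}
The splitting holds because $N$ is unimodular. Suppose that a fixed isotropic vector $w$ lies in neither summand, and let $Y$ be given by the proposition. Let $x=z+a\omega/\ell$ be an element of $\Lambda_w\cap N[1/\ell]$. Then $\ell x\in N$ reduces to $aw$. As $w\notin N/\ell$, we get $\ell\mid a$. Thus
\[
N(Y)\cong\{x\in N: x\cdot\omega\equiv0\ (\mathrm{mod}\ \ell)\}.
\]
As $w\notin T/\ell$, this sublattice has index $\ell$ in $N$. So $\ell^2$ divides $\disc\NS(\ol Y)$, a contradiction.
\end{proof}

\subsection{Moduli of twisted bundles}

Let $B$ be the spectrum of a field or of a complete discrete valuation ring in which $\ell$ is invertible. Let $\mc X\to B$ be a projective family of K3 surfaces, and let $\ms G\to\mc X$ be a $\m_\ell$-gerbe \emph{whose Brauer class is non-zero on every geometric fiber}. A twisted sheaf is a coherent sheaf on $\ms G$ on which the inertia group $\m_\ell$ acts by scalar multiplication. The determinant of a twisted sheaf of rank $\ell$ descends to $\mc X$.

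We use the general existence theorem for moduli: stable twisted sheaves of rank $\ell$, with trivialized determinant and fixed numerical invariants, form a $\m_\ell$-gerbe over an algebraic space of finite type over $B$, compatibly with base change. See \cite[\S2.3]{L}, and \cite{La} for the underlying boundedness theorem.

Let $\ms M$ be the stack over $B$ of twisted vector bundles $E$ of rank $\ell$, equipped with a trivialization of $\det E$, such that $\chi(E,E)=0$ on the fibers.

\begin{lem}\label{L:moduli}
\begin{enumerate}
\item On a geometric fiber, every torsion-free twisted sheaf $E$ of rank $\ell$ is stable for every polarization. If $\chi(E,E)=0$, then $E$ is locally free.
\item The stack $\ms M$ is a $\m_\ell$-gerbe over an algebraic space $M$ that is smooth and proper over $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Taking determinants shows that the rank of a twisted sheaf kills the Brauer class, so it is divisible by $\ell$. Hence $E$ is stable, and any non-zero map between two torsion-free twisted sheaves of rank $\ell$ is injective. By stability and Serre duality, $\Hom(E,E)$ and $\Ext^2(E,E)$ have dimension $1$, so $\chi(E,E)\le2$. Apply this to the bundle $E^{\vee\vee}$. If $E^{\vee\vee}/E$ has length $n$, we obtain
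\[
\chi(E,E)+2\ell n=\chi(E^{\vee\vee},E^{\vee\vee})\le2.
\]
So $\chi(E,E)=0$ forces $n=0$.

(2) By (1) and the existence theorem, $\ms M$ is a $\m_\ell$-gerbe over an algebraic space $M$ of finite type. Obstructions to deforming a bundle with trivialized determinant lie in the traceless part of $\HH^2(\send E)$. This vanishes, since $\HH^2(\send E)$ has dimension $1$ and $\ell$ is invertible. So $M$ is smooth.

For properness we check the valuative criterion for $\ms M$. Let $A$ be a discrete valuation ring over $B$, with uniformizer $\pi$ and fraction field $K$. Let $g$ be an isomorphism over $K$ between two objects of $\ms M(A)$. For some $m$, the map $\pi^mg$ extends over $A$ and is non-zero, hence injective, on the closed fiber. Its determinant is $\pi^{m\ell}$. So $m=0$, and $g$ extends to an isomorphism.

Next, extend an object of $\ms M(K)$ to a reflexive twisted sheaf $E$ on the regular stack $\ms G_A$. Then $E$ is $A$-flat, its closed fiber $E_0$ is torsion-free, and $\chi(E_0,E_0)=0$ by constancy of Euler characteristics. By (1), $E_0$ is locally free, and hence so is $E$. The given trivialization of $\det E_K$ is a power of $\pi$ times a generator of $\det E$. After adjoining $\pi^{1/\ell}$ and multiplying $E\subset E_K$ by a power of this element, the trivialization extends as well.
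\end{proof}

Let $\ms E$ be the universal bundle on $\ms G\times_B\ms M$. Inertia acts trivially on $\send\ms E$, so this descends to a vector bundle $\ms A$ on $\mc X\times_BM$. As $\det\ms E$ is trivial, $\ch_2(\ms A)=2\ell\ch_2(\ms E)$ in rational cohomology. On each geometric fiber we define a map $\psi$ on the rational second cohomology of the surface by
\begin{equation}\label{E:psi}
\psi(y)=\frac1{2\ell}\,\mathrm{pr}_{M*}\bigl(\ch_2(\ms A)\cdot y\bigr).
\end{equation}

\subsection{The complex case}

Now let $B=\operatorname{Spec}\C$, and write $S$ for the surface. Choose $\xi\in\HH^2(S,\Z)$ lifting the class of $\ms G$. Give $\HH^*(S,\Z)$ the Mukai pairing
\[
\langle(a,z,c),(a',z',c')\rangle=z\cdot z'-ac'-a'c.
\]
A $\m_\ell$-gerbe has the same rational cohomology as its base, and the Mukai vector of a twisted sheaf $E$ is the integral class $e^{\xi/\ell}\ch(E)\sqrt{\Td_S}$. (This fixes a sign convention for the class of a gerbe. The choice is harmless, since $\Lambda_{-w}=\Lambda_w$.) We quote Yoshioka's twisted version of a theorem of Mukai.

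\begin{thm}[{\cite[Theorems 3.16 and 3.19]{Y}}]\label{T:Y}
Let $v\in\HH^*(S,\Z)$ be primitive, isotropic and of positive rank, and suppose that the degree $2$ part of $e^{-\xi/\ell}v$ lies in $\NS(S)\otimes\Q$. For a general polarization, the moduli space $M(v)$ of stable twisted sheaves with Mukai vector $v$ is a K3 surface. If $\ms E$ is the universal twisted sheaf, the map
\[
\theta(x)=\text{the degree $2$ part of }\ \mathrm{pr}_{M(v)*}\bigl(\ch(\ms E)^\vee\sqrt{\Td_S}\;e^{-\xi/\ell}x\bigr)
\]
induces an isometry of $v^\perp/\Z v$ onto $\HH^2(M(v),\Z)$.
\end{thm}

Yoshioka normalizes Chern characters by auxiliary twisted bundles on the two factors. On $S$ the normalization is absorbed into $e^{\xi/\ell}$, and on $M(v)$ it does not affect $\theta$ on $v^\perp$.

\begin{cor}\label{C:complex}
Suppose that $\ell^2\mid\xi^2$. Then $M$ is a K3 surface, and $\psi$ maps
\[
\Gamma=\{z\in\HH^2(S,\Z): z\cdot\xi\equiv0\ (\mathrm{mod}\ \ell)\}+\Z\,\frac{\xi}{\ell}
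\]
isometrically onto $\HH^2(M,\Z)$.
\end{cor}

\begin{proof}
The intersection form is even and $\ell$ is odd, so $\xi^2=2\ell^2s$ with $s\in\Z$. Take $v=\ell e^{\xi/\ell}=(\ell,\xi,\ell s)$. It is isotropic, and it is primitive because $\ell\nmid\xi$. A twisted sheaf $E$ has Mukai vector $v$ exactly when $\ch(E)\sqrt{\Td_S}=(\ell,0,0)$. By Riemann--Roch, this means that $E$ has rank $\ell$, trivial determinant and $\chi(E,E)=0$. Hence $M=M(v)$ by Lemma \ref{L:moduli}(1), and the theorem applies.

An integral vector $x=(a,z,c)$ lies in $v^\perp$ if and only if $z\cdot\xi=\ell(c+as)$. In that case
\[
e^{-\xi/\ell}x=(a,y,0),\qquad y=z-a\xi/\ell.
\]
Thus $x\mapsto y$ is an isometry of $v^\perp/\Z v$ onto $\Gamma$. Since $x=(a/\ell)v+e^{\xi/\ell}(0,y,0)$ and $\theta(v)=0$, we have $\theta(x)=\mathrm{pr}_{M*}(\ch_2(\ms E)\cdot y)=\psi(y)$.
\end{proof}

\subsection{Realizing neighbors over a finite field}\label{S:realize}

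\begin{proof}[Proof of Proposition \ref{P:neighbor}]
As $k$ has cohomological dimension $1$, the Hochschild--Serre spectral sequence shows that $w$ comes from a $\m_\ell$-gerbe on $X$. Its Brauer class on $\ol X$ is non-zero, since $w\notin N/\ell$. Let $Y$ be the moduli space over $k$ given by Lemma \ref{L:moduli}, and let $\psi$ be the map \eqref{E:psi}.

By Deligne's theorem \cite[\S1]{D3}, $\ol X$ is the closed fiber of a projective family of K3 surfaces $\mc X$ over a discrete valuation ring $R$ that is finite and flat over $W(\ol k)$. By proper base change, the gerbe on $\ol X$ extends to $\mc X$. Choose an embedding $R\subset\C$ and put $S=\mc X_\C$. Specialization identifies $\HH^2(S,\Z)\otimes\Z_\ell$ with $\Lambda$ and sends $\NS(S)$ into $N$. Hence the Brauer class is non-zero on $S$ too. Lemma \ref{L:moduli} now gives a smooth proper algebraic space $M$ over $R$ with closed fiber $\ol Y$. Choose a lift $\xi\in\HH^2(S,\Z)$ of $w$ with $\ell^2\mid\xi^2$. Then $\Gamma\otimes\Z_\ell=\Lambda_w$, and $M_\C$ is a K3 surface by Corollary \ref{C:complex}.

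It follows that $Y$ is smooth, proper and geometrically connected of dimension $2$, and so is a projective scheme \cite[V.4]{Knu}. The relative canonical bundle of $M$ is trivial on the generic fiber. It is therefore trivial, because the closed fiber is an integral principal divisor. Also $\chi(\mc O_Y)=2$, so $\HH^1(Y,\mc O_Y)=0$ by Serre duality. Thus $Y$ is a K3 surface.

The bundle $\ms A$ exists over $R$, so $\psi$ is compatible with specialization. By Corollary \ref{C:complex} and smooth and proper base change, $\psi$ is an isometry taking $\Lambda_w$ onto $\Lambda(Y)$. The bundle $\ms A$ also exists over $k$, so $\psi$ commutes with Frobenius. Finally, the inverse of an isometry is its adjoint, so $\psi^{-1}$ is induced by the transpose of the same algebraic class. Hence both $\psi$ and $\psi^{-1}$ send divisor classes to rational divisor classes.
\end{proof}

\subsection{Proof of Main Theorem (2)}

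Assume that $k'$ supports only finitely many K3 surfaces, and let $X$ be a K3 surface over $k$. Let $\phi$ be geometric Frobenius on $\Lambda=\Lambda(X)$, so that $F=\phi^2$ is the Frobenius of $k'$. The characteristic polynomial of $\phi$ is independent of $\ell$. Write it as
\[
(t-1)^a(t+1)^bQ(t),\qquad Q\in\Z[1/p][t],\quad Q(1)Q(-1)\ne0.
\]
Infinitely many primes split completely in the splitting field of $Q$. We can therefore fix a prime $\ell\nmid2p$ such that
\begin{itemize}
\item[(i)] modulo $\ell$, the polynomial $Q$ splits into linear factors and has no root $\pm1$;
\item[(ii)] $\ell\nmid\disc\NS(\ol Y)$ for every K3 surface $Y$ over $k'$.
\end{itemize}
Condition (ii) is our only use of finiteness. It makes Corollary \ref{C:dichotomy} available over $k'$.

Let $\Lambda_1=N_1\oplus T_1$ be the kernel of $(F-1)^{22}$ on $\Lambda=N\oplus T$. Since $F$ has finite order on $\NS(\ol X)$, we have $N_1=\Pic(X_{k'})\otimes\Z_\ell$. By \eqref{E:tate} for $X_{k'}$, we must show that $T_1=0$. Let $h\in N_1$ be a primitive ample class; it is non-zero modulo $\ell$.

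\medskip\noindent\emph{Step 1: $F$ is the identity on $\Lambda_1$.}
(A reader who grants the semisimplicity of Frobenius may skip this step.) Suppose not. Then $F-1$ is non-zero and nilpotent on $T_1$, so there is a primitive vector $\omega\in T_1$ that is fixed by $F$ and has a non-zero multiple in $(F-1)T_1$. A vector fixed by the isometry $F$ is orthogonal to $(F-1)\Lambda$. In particular $\omega^2=0$. As $T$ is unimodular and $\ell$ is odd, there is an isotropic $\omega^*\in T$ with $\omega\cdot\omega^*=1$.

Apply Proposition \ref{P:neighbor} to $X_{k'}$ and the reduction of $\omega$. We obtain a K3 surface $Y$ over $k'$ for which, after identification by $\psi$,
\[
\Lambda(Y)=\Z_\ell e\oplus\Z_\ell e^*\oplus\{\omega,\omega^*\}^\perp,\qquad e=\omega/\ell,\quad e^*=\ell\omega^*,
\]
the complement being taken in $\Lambda$. The last summand contains $N$, so $N(Y)=N$ and $e,e^*\in T(Y)$. The vector $e$ is fixed by $F$. The vector $(F-1)\omega^*\in\Lambda$ is orthogonal to $\omega$, so it lies in $\Lambda(Y)$. Hence $e^*$ is fixed modulo $\ell\Lambda(Y)$. Therefore
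\[
h+e-\tfrac12(h^2)\,e^*
\]
reduces to a fixed isotropic vector of $\Lambda(Y)/\ell$. Its components in $N(Y)/\ell$ and $T(Y)/\ell$ are both non-zero. This contradicts Corollary \ref{C:dichotomy} for $Y$.

\medskip\noindent\emph{Step 2: $T_1=0$.}
The quadratic space $\Lambda/\ell$ over $\F_\ell$ is the reduction of the K3 lattice. It has dimension $22$ and discriminant $-1$, so it is hyperbolic. By (i), $V=\Lambda_1/\ell$ is the sum of the generalized eigenspaces of $\phi$ on $\Lambda/\ell$ for $\pm1$, and $V^\perp$ is the sum of those for $\lambda\in\F_\ell^\times\setminus\{\pm1\}$. The latter eigenspaces are totally isotropic, and the one for $\lambda$ pairs only with the one for $\lambda^{-1}$. So $V^\perp$ is hyperbolic. By Witt cancellation $V$ is hyperbolic too.

Choose a subspace $I\subset V$ equal to its own orthogonal complement in $V$. Its vectors are isotropic, and they are fixed by $F$ by Step 1. By Corollary \ref{C:dichotomy}, each of them lies in one of the summands of the orthogonal decomposition
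\[
V=N_1/\ell\ \oplus\ T_1/\ell.
\]
A vector space is not a union of two proper subspaces, so one summand contains all of $I$. The other summand is then orthogonal to $I$, hence contained in $I$, hence zero. Since $N_1$ contains $h$, we conclude that $T_1=0$. \qed

\end{document}
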